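\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uX}{\underline{X}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Computing the torsion components of a lacunary hypersurface in time polynomial in the number of terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a deterministic algorithm which factors a lacunary integer polynomial, the cyclotomic part being returned as a quotient of binomials. For a fixed number of variables, its cost is polynomial in the number of terms, the logarithmic height, the logarithm of the degree and the largest degree of a non-cyclotomic irreducible factor. In any number of variables, we decide in polynomial time whether the torsion points of a lacunary hypersurface are Zariski dense. We also solve Plaisted's divisibility problem in quasi-polynomial time for all divisors whose non-cyclotomic irreducible factors have polynomially bounded degree.

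\medskip
\noindent{\bf 2020 MS Classification:} Primary 11Y16, Secondary 11C08, 12D05, 68W30.
\end{abstract}

\section{Introduction and statement of results}

Let $F\in\Z[X_1,\ldots,X_n]$ be a non-zero polynomial with $N$ terms and total degree $d$, and let $V(F)$ be the hypersurface which it defines in the torus $\G_m^n=(\overline{\Q}^*)^n$. We are interested in the solutions of
$$
F(X_1,\ldots,X_n)=0
$$
in roots of unity, and in the factors of $F$ which account for them, when $d$ is so large that only $\log d$ may appear in a running time.

Filaseta, Granville and Schinzel \cite{FGS08}, for $n=1$, and Leroux \cite{Ler12}, for all $n$, describe these solutions in time quasilinear in $\log d$. Their algorithms run through the partitions of the set of terms, and so they are at least exponential in $N$. Lenstra \cite{Len99} and Kaltofen and Koiran \cite{KK06} have algorithms which are polynomial in both $N$ and $\log d$, but these only find factors of small degree. They miss the cyclotomic factors of degree comparable to $d$, which are already present in $X^d-1$.

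Plaisted \cite{P84} proved that it is NP-hard to detect a cyclotomic factor. In this text we show that such hardness requires a \emph{non-cyclotomic} factor of large degree. When there is none, the whole cyclotomic part of $F$ has a short description, which can be computed in time polynomial in $N$ and $\log d$.

\bigskip

We first describe the output. An irreducible polynomial is called \emph{cyclotomic} if, up to sign and a monomial factor, it equals $\Phi_m(\uX^{\lambda})$ for some $m\geq1$ and some primitive vector $\lambda\in\Z^n$. By Laurent's theorem \cite{Lau84}, the components of $V(F)$ in which the torsion points are dense are exactly those which come from the cyclotomic factors of $F$. We call them the \emph{torsion components}.

We say that $\lambda\in\Z^n$ is \emph{positive} if its first non-zero coordinate is positive. Since $\Phi_m(Y)=\pm\prod_{a|m}(1-Y^a)^{\mu(m/a)}$, we can write
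\begin{equation}\label{output}
F=c\,\uX^{\beta}\prod_{\lambda\in\Lambda}\bigl(1-\uX^{\lambda}\bigr)^{e_\lambda}\ \prod_{i=1}^{k}H_i^{m_i}.
\end{equation}
Here $c\in\Z$, $\beta\in\Z^n$, $\Lambda$ is a finite set of positive vectors, and the $e_\lambda$ are non-zero integers of either sign. The $H_i$ are the distinct irreducible factors of $F$ which are neither constants, nor variables, nor cyclotomic. We set
$$
\Delta(F):=\max_i\deg H_i ,
$$
with $\Delta(F)=0$ if $k=0$. Thus $\Delta(F)=0$ if and only if the torsion points are dense in $V(F)$.

As for the input, $F$ is given by its \emph{lacunary encoding}: its non-zero coefficients and their exponent vectors, all written in binary. We write $\ell(F)$ for the length of this encoding. Running times are counted in bit operations. Our main result is the following.

\begin{theorem}\label{main}
There are deterministic algorithms which, given the lacunary encoding of a non-zero $F\in\Z[X_1,\ldots,X_n]$, do the following.
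\begin{enumerate}
\item Decide whether the torsion points are Zariski dense in $V(F)$ and, if they are, compute the factorization \eqref{output}. The running time is $\ell(F)^{O(1)}$, with an exponent independent of $n$.
\item Compute the factorization \eqref{output} of an arbitrary $F$. For fixed $n$, the running time is $(\ell(F)+\Delta(F))^{O(1)}$. The number $\Delta(F)$ need not be known in advance.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} If the $H_i$ are written in the dense encoding, the second algorithm is polynomial in the total size of its input and output. It cannot be asked to list the cyclotomic factors one by one without factoring integers, as the example $X^{pq}-1$ shows. By Plaisted's theorem, the set $\Lambda$ of an arbitrary $F$ cannot be computed in time $\ell(F)^{O(1)}$ unless $\mathrm P=\mathrm{NP}$.

\bigskip

It is not clear a priori that $\Lambda$ is small: for instance $\Phi_m$ needs $2^r$ binomials when $m$ has $r$ distinct prime factors. The algorithms rely on the following bound, which involves neither the degree, nor the coefficients, nor the number of variables.

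\begin{theorem}\label{bound}
Let $F,H\in\C[X_1,\ldots,X_n]$ be non-zero polynomials having $N$ terms in total. Suppose that
\begin{equation}\label{quot}
F/H=c\,\uX^{\beta}\prod_{\lambda\in\Lambda}\bigl(1-\uX^{\lambda}\bigr)^{e_\lambda},
\end{equation}
where $\Lambda$ is a finite set of positive vectors and the $e_\lambda$ are non-zero integers. Then
$$
\#\Lambda\leq\sum_{\lambda\in\Lambda}e_\lambda^2\leq C_0N^2(\log N)^2,
$$
where $C_0$ is an effective absolute constant.
\end{theorem}

The second inequality is optimal up to the logarithmic factor. To prove it, we use the angular distribution of the zeros of a lacunary polynomial (see Hayman \cite{H72}) to attach a bounded step function to \eqref{quot}. We then compute its mean square. Bell and Bober \cite{BB09} used such a mean square estimate for the step functions attached to integral factorial ratios.

\bigskip

Some related problems have been studied for $n=1$. Bradford and Davenport \cite{BD89} recognize products of cyclotomic polynomials in time polynomial in $d$. Cheng, Tarasov and Vyalyi \cite{CTV10} test in polynomial time whether one given $\Phi_m$ divides a lacunary polynomial. The obstacle which cyclotomic factors form for output-sensitive factorization is discussed by Davenport and Carette \cite{DC09}.

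The problem of deciding whether a lacunary polynomial $G$ divides another one $F$ goes back to Plaisted \cite{P84}; see also \cite[Open Problem 3]{R18}. Over $\Z$ it belongs to coNP under the extended Riemann hypothesis \cite{GKO96}. Over finite fields it was recently shown to be coNP-hard under randomized reductions \cite{CQHFG26}. Polynomial time algorithms are known when $\deg G$, or $\deg F-\deg G$, or the number of terms of the quotient is small, and for some divisors with large gaps \cite{Len99}, \cite{GGP21}; see \cite{M26} for a recent account. These results leave out even the case where $G$ is a product of cyclotomic polynomials.

\begin{theorem}\label{div}
Let $F,G\in\Z[X]$ be non-zero polynomials given by their lacunary encoding, and set $T:=\ell(G)+\Delta(G)$.
\begin{enumerate}
\item One can decide deterministically whether $G$ divides $F$ in time
$$
\ell(F)^{O(1)}\exp\bigl(O((\log T)^{12})\bigr).
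$$
The time is $(\ell(F)+T)^{O(1)}$ if the cyclotomic factors of $G$ have bounded multiplicities.
\item One can compute $\gcd(F,G)$ deterministically, in the form \eqref{output}, in time $\exp\bigl(O((\log T')^{12})\bigr)$, where $T':=T+\ell(F)+\Delta(F)$.
\end{enumerate}
\end{theorem}

No assumption is made on $F$ in the first part. In particular, divisibility by a lacunary product of cyclotomic polynomials is not coNP-hard, unless every problem in NP can be solved in quasi-polynomial time. We do not settle Plaisted's problem when $\Delta(G)$ is exponentially large, and we have not tried to optimize the exponent $12$.

\bigskip

Section \ref{Sec2} contains the proof of Theorem \ref{bound} and the algorithm in one variable. In Section \ref{Sec3} we pass to several variables and prove Theorem \ref{main}. Theorem \ref{div} is proved in Section \ref{Sec4}.

\section{Quotients of binomials in one variable}\label{Sec2}

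Besides Theorem \ref{bound}, we establish in this section the following result.

\begin{theorem}\label{uni}
Let $F,H\in\Z[X]$ be given by their lacunary encoding, with $F(0)H(0)\neq0$. One can decide in deterministic polynomial time whether there are a finite set $A\subset\N^*$ and non-zero integers $e_a$ such that
\begin{equation}\label{quot1}
\frac FH=\frac{F(0)}{H(0)}\prod_{a\in A}(1-X^a)^{e_a},
\end{equation}
and compute them if they exist.
\end{theorem}

\subsection{Preliminary results}

The first lemma is classical \cite{H72}. We include the short proof.

\begin{lemma}\label{sector}
Let $f\in\C[X]$ have $N$ terms, with $f(0)\neq0$. Let $0\leq s<t<1$ be such that no zero of $f$ has argument $2\pi s$ or $2\pi t$. Let $Z$ be the number of zeros, counted with multiplicity, whose argument lies between $2\pi s$ and $2\pi t$. Then $|Z-(t-s)\deg f|\leq N$.
\end{lemma}

\begin{proof}
We may assume $f(0)=1$. The real polynomial $r\mapsto\operatorname{Re}f(re^{2\pi is})$ is non-zero and has at most $N$ terms. By Descartes' rule it has at most $N-1$ positive zeros. A continuous determination of $\arg f$ along this ray, starting from $0$, therefore meets $\pi/2+\pi\Z$ at most $N-1$ times, and so it stays in $[-N\pi,N\pi]$. The same holds on the other ray. Along the arc of radius $R$ between the two rays, $\arg f$ increases by $2\pi(t-s)\deg f+o(1)$ as $R\to\infty$. We conclude by the argument principle.
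\end{proof}

Let $\psi(t):=t-\lfloor t\rfloor-1/2$. Its Fourier series gives Franel's identity
\begin{equation}\label{franel}
\int_0^1\psi(at)\psi(bt)\,dt=\frac{\Gamma(a,b)}{12},\qquad\text{where }\ \Gamma(a,b):=\frac{\gcd(a,b)^2}{ab}.
\end{equation}
We need a lower bound for the quadratic form $\Gamma$. Its tensor product structure is well known, see for instance \cite{LS98}.

\begin{lemma}\label{gcdmatrix}
There is an effective absolute constant $c_0>0$ such that, for every set $A\subset\N^*$ with $K\geq1$ elements and all real numbers $e_a$,
$$
\sum_{a,b\in A}e_ae_b\,\Gamma(a,b)\geq\frac{c_0}{(\log 2K)^2}\sum_{a\in A}e_a^2 .
$$
\end{lemma}

\begin{proof}
Write $a=a'a''$, where the prime factors of $a'$ are at most $2K$ and those of $a''$ are larger than $2K$. Let $A'$ and $A''$ be the sets of values of $a'$ and $a''$. Since $\Gamma(a,b)=\Gamma(a',b')\Gamma(a'',b'')$, the matrix $\Gamma_A:=(\Gamma(a,b))_{a,b\in A}$ is a principal submatrix of $\Gamma_{A'}\otimes\Gamma_{A''}$.

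The matrix $\Gamma_{A''}$ has size at most $K$. Its diagonal entries are $1$ and its other entries are less than $1/(2K)$. Its eigenvalues are therefore at least $1/2$.

The matrix $\Gamma_{A'}$ is a principal submatrix of a tensor product, over the primes $p\leq 2K$, of Toeplitz matrices $(p^{-|i-j|})_{i,j}$. The symbol of such a matrix is a Poisson kernel whose minimum is $(1-1/p)/(1+1/p)\geq(1-1/p)^2$.

Hence the eigenvalues of $\Gamma_A$ are at least $\frac12\prod_{p\leq2K}(1-1/p)^2$, and Mertens' theorem gives the result.
\end{proof}

The last lemma is an elementary case of the calculus of short generating functions of Barvinok and Woods \cite{BW03}.

\begin{lemma}\label{first}
Let
$$
E=\sum_{i=1}^{q}\frac{c_iX^{b_i}}{1-X^{a_i}}\in\Z[[X]],
$$
where the integers $c_i$, $b_i\geq0$ and $a_i\geq1$ are given in binary. One can decide in polynomial time whether $E=0$ and, if not, compute its first non-zero term.
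\end{lemma}

\begin{proof}
Write $E=\sum_kE_kX^k$. For an integer $Y\geq0$ we have
$$
\sum_{k\leq Y}E_k^2=\sum_{i,j}c_ic_j\,\#\bigl\{k:\ \max(b_i,b_j)\leq k\leq Y,\ \ a_i\,|\,k-b_i,\ \ a_j\,|\,k-b_j\bigr\}.
$$
Each cardinality is computed with the extended Euclidean algorithm. So we can test whether $E_0=\cdots=E_Y=0$.

The product $E\prod_i(1-X^{a_i})$ is a polynomial of degree at most $Y_0:=\max_ib_i+\sum_ia_i$. Hence, if $E\neq0$, its order is at most $Y_0$. We find this order by bisection, and we then evaluate the corresponding coefficient directly.
\end{proof}

\subsection{Proof of Theorem \ref{bound}}

We substitute $X_i=X^{M^{n-i}}$ with $M$ a large integer. Then $F$ and $H$ remain non-zero, and distinct positive vectors of $\Lambda$ become distinct positive integers. After removing powers of $X$, we are reduced to an identity of the form \eqref{quot1} with complex coefficients. We may assume that $K:=\#A\geq1$. Set
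$$
\Psi(t):=\sum_{a\in A}e_a\psi(at).
$$
Let $0\leq s<t<1$ lie outside a suitable finite set. The binomial $1-X^a$ has
$$
\lfloor at\rfloor-\lfloor as\rfloor=a(t-s)-\psi(at)+\psi(as)
$$
zeros with argument between $2\pi s$ and $2\pi t$. We count the zeros and poles of both sides of \eqref{quot1} in this sector, and we use $\sum_aae_a=\deg F-\deg H$. Lemma \ref{sector}, applied to $F$ and to $H$, gives
$$
|\Psi(t)-\Psi(s)|\leq N.
$$
Since $\Psi$ has mean value zero, we get $|\Psi|\leq N$ almost everywhere.

Let $S:=\sum_ae_a^2$, so that $K\leq S$. By \eqref{franel} and Lemma \ref{gcdmatrix},
$$
\frac{c_0S}{(\log 2S)^2}\leq\frac{c_0S}{(\log 2K)^2}\leq12\int_0^1\Psi(t)^2\,dt\leq12N^2 .
$$
This first gives $S=O(N^4)$, hence $\log2S=O(\log N)$, and then $S=O(N^2(\log N)^2)$. \qed

\subsection{Proof of Theorem \ref{uni}}

Let $N$ be the total number of terms of $F$ and $H$, and let $d:=\max(1,\deg F,\deg H)$. We take $C_0$ to be an integer and we set
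\begin{equation}\label{kappa}
\kappa:=C_0N^2\lceil\log_2N\rceil^2 .
\end{equation}
The power series $R:=H(0)F/(F(0)H)$ has constant term $1$. So it has a unique expansion as a formal product
$$
R=\prod_{a\geq1}(1-X^a)^{e_a},\qquad e_a\in\Q ,
$$
the exponents being determined one after the other.

Suppose that \eqref{quot1} holds. Then $\sum e_a^2\leq\kappa$ by Theorem \ref{bound}. Moreover, if $a$ is the largest element of $A$, then $\Phi_a$ divides $F$ or $H$. Thus $\sqrt{a/2}\leq\varphi(a)\leq d$, and all the elements of $A$ are at most $2d^2$.

The algorithm jumps from one non-zero exponent to the next by means of the logarithmic derivative, so that no product is ever expanded. We write $\theta:=X\,d/dX$.

\bigskip
\noindent{\large\bf Algorithm 1}

\medskip
\noindent{\bf Input:} Lacunary polynomials $F,H\in\Z[X]$ with $F(0)H(0)\neq0$.\\
{\bf Output:} The pairs $(a,e_a)$ of \eqref{quot1}, or ``no''.
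\begin{enumerate}
\item $S\leftarrow\emptyset$.
\item Apply Lemma \ref{first} to
$$
E:=H\,\theta F-F\,\theta H+FH\sum_{(a,e)\in S}\frac{e\,a\,X^a}{1-X^a}.
$$
If $E=0$, return $S$.
\item Let $\gamma X^k$ be the first non-zero term of $E$. Add to $S$ the pair $(k,e)$, where $e:=-\gamma/(kF(0)H(0))$.
\item If $e\notin\Z$, or $k>2d^2$, or $\sum_{(a,e')\in S}e'^2>\kappa$, return ``no''. Otherwise go to step 2.
\end{enumerate}

We claim that $S$ always consists of the first few pairs $(a,e_a)$ with $e_a\neq0$. Assume that this holds at step 2, and let $R_S:=R\prod_{(a,e)\in S}(1-X^a)^{-e}$. Then $E=FH\,\theta R_S/R_S$. So $E=0$ if and only if $R_S=1$. Otherwise, let $k$ be the next index with $e_k\neq0$. We have $R_S=1-e_kX^k+\cdots$, and so the first term of $E$ is $-ke_kF(0)H(0)X^k$. This proves the claim. Together with the bounds above, it shows that the output is correct.

Each pass which does not terminate adds at least $1$ to the sum of the squares of the exponents. So there are at most $\kappa+1$ passes. Writing each monomial $X^b$ of $H\theta F-F\theta H$ as $(X^b-X^{b+1})/(1-X)$, we see that $E$ has the shape required in Lemma \ref{first}, with $O(N^2\kappa)$ summands of polynomial size. Hence the running time is polynomial. \qed

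\subsection{Two examples}

For $F=(1-X)^{N-2}$ and $H=1$ we have $\sum e_a^2=(N-2)^2$. So the factor $N^2$ in Theorem \ref{bound} cannot be lowered.

Now let $0<u<v$ and
$$
F=1-X^u-X^v+X^{2u+v}+X^{u+2v}-X^{2u+2v}.
$$
With $H=1$, Algorithm 1 finds in turn $(u,1)$, $(v,1)$ and $(u+v,1)$, and then stops. The last exponent does not occur in $F$, because of a cancellation. The number of cyclotomic factors described by this output can exceed any fixed power of $\log(u+v)$.

\section{Torsion components of a hypersurface}\label{Sec3}

In this section we prove Theorem \ref{main}.

\subsection{Preliminary results}

We use the following result, due to Lenstra \cite{Len99} for $n=1$ and to Kaltofen and Koiran \cite{KK06} in general.

\begin{theorem}\label{LKK}
Let $n$ be fixed. Given the lacunary encoding of a non-zero $F\in\Z[X_1,\ldots,X_n]$ and an integer $\delta\geq1$, one can compute all the irreducible factors of $F$ over $\Q$ of total degree at most $\delta$ in deterministic time $(\ell(F)+\delta)^{O(1)}$.
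\end{theorem}

The multiplicities of these factors are obtained in polynomial time as well, by applying Theorem \ref{LKK} to the derivatives in the next lemma.

\begin{lemma}\label{mult}
Let $F\neq0$ have $N$ terms. Let $P$ be an irreducible polynomial which involves $X_i$ and is not a monomial, and let $\theta_i:=X_i\,\partial/\partial X_i$. The multiplicity of $P$ in $F$ is the least $j$ such that $P\nmid\theta_i^jF$. It is at most $N-1$.
\end{lemma}

\begin{proof}
The first assertion holds because $P\nmid\theta_iP$. Suppose that $P$ divides $\theta_i^jF$ for all $j<N$. Inverting a Vandermonde matrix, we see that $P$ divides each part of $F$ which is homogeneous in $X_i$. Such a part is a power of $X_i$ times a polynomial in the other variables, so it must be zero. This contradicts $F\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first extend Algorithm 1 to $n$ variables. Let $F,H\in\Z[X_1,\ldots,X_n]$ be non-zero, with $N$ terms in total. Let $d:=\max(1,\deg F,\deg H)$, and let $\kappa$ be as in \eqref{kappa}.

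Suppose that \eqref{quot} holds. Let $\lambda_0$ be a positive primitive vector having a multiple in $\Lambda$, and let $a$ be the largest integer with $a\lambda_0\in\Lambda$. Then $\Phi_a(\uX^{\lambda_0})$ divides $F$ or $H$ in the ring of Laurent polynomials. Hence $\varphi(a)|\lambda_0|_\infty\leq d$, and $a\leq2\varphi(a)^2$ gives
\begin{equation}\label{lambda}
|\lambda|_\infty\leq2d^2\qquad\text{for all }\lambda\in\Lambda .
\end{equation}

We set
$$
M:=7\kappa d^2,\qquad w:=(M^{n-1},\ldots,M,1).
$$
On the vectors with $|\alpha|_\infty<M/2$, the map $\alpha\mapsto\alpha\cdot w$ is strictly increasing for the lexicographic order. It is inverted by computing balanced digits in base $M$.

\bigskip
\noindent{\large\bf Algorithm 2}

\medskip
\noindent{\bf Input:} Non-zero lacunary polynomials $F,H\in\Z[X_1,\ldots,X_n]$.\\
{\bf Output:} An identity \eqref{quot}, or ``no''.
\begin{enumerate}
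\item Divide $F$ and $H$ by their lexicographically least monomials $\uX^{\beta_F}$ and $\uX^{\beta_H}$. Call $F_0$ and $H_0$ the resulting Laurent polynomials.
\item Substitute $X_i=X^{w_i}$ in $F_0$ and $H_0$, which gives $f,h\in\Z[X]$. Run Algorithm 1 on $(f,h)$. If it returns ``no'', return ``no''.
\item For each pair $(a,e)$ obtained, look for $\lambda$ with $|\lambda|_\infty\leq2d^2$ and $\lambda\cdot w=a$. If there is none, return ``no''. Otherwise set $e_\lambda:=e$.
\item Return $c:=f(0)/h(0)$, $\beta:=\beta_F-\beta_H$ and the pairs $(\lambda,e_\lambda)$.
\end{enumerate}

Comparing least terms, we see that \eqref{quot} is equivalent to $\beta=\beta_F-\beta_H$ together with
\begin{equation}\label{cleared}
F_0\prod_{e_\lambda<0}(1-\uX^\lambda)^{-e_\lambda}=c\,H_0\prod_{e_\lambda>0}(1-\uX^\lambda)^{e_\lambda}.
\end{equation}
If \eqref{quot} holds, its specialization is the unique expansion of $f/h$. By \eqref{lambda}, step 3 then recovers $\Lambda$.

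Conversely, suppose that step 4 is reached. Then \eqref{cleared} holds after the substitution. Since $\sum|e_\lambda|\leq\kappa$, all the exponent vectors on both sides of \eqref{cleared} have norm at most $d+2d^2\kappa<M/2$. The substitution is injective on such Laurent polynomials, so \eqref{cleared} itself holds. Thus Algorithm 2 is correct.

The exponents of $f$ and $h$ have $O(n\log M)$ bits. So the running time is polynomial in $\ell(F)+\ell(H)$, uniformly in $n$. Taking $H=1$ proves the first part of Theorem \ref{main}.

\medskip

For the second part, we do the following for $\delta=1,2,4,\ldots$ in turn. We compute the irreducible factors of $F$ of degree at most $\delta$, normalized to be primitive, and we discard the variables. We also discard the cyclotomic factors, which are recognized by the first part. Let $H$ be the product of the remaining factors, each raised to its multiplicity. We run Algorithm 2 on $(F,H)$ and we stop if it returns an identity.

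This happens if and only if $\delta\geq\Delta(F)$, and the identity is then \eqref{output}. So only values $\delta\leq2\Delta(F)+1$ are used. By Theorem \ref{LKK} and Lemma \ref{mult}, $H$ is a product of $(\ell(F)+\delta)^{O(1)}$ polynomials of degree at most $\delta$ and of polynomial size. As $n$ is fixed, $H$ can be expanded in polynomial time. This gives the announced running time. \qed

\section{Divisibility and common factors}\label{Sec4}

In this section we prove Theorem \ref{div}. Let $G\in\Z[X]$ have $N$ terms, and let $\prod_{a\in A}(1-X^a)^{e_a}$ be its cyclotomic part. We set $K:=\#A$ and we assume $K\geq1$.

For $a\in\N^*$, let $\chi_a:\N^*\to\{0,1\}$ be the indicator function of the set of divisors of $a$. These functions are linearly independent, and $\chi_a\chi_b=\chi_{\gcd(a,b)}$. The multiplicity $\omega(m)$ of $\Phi_m$ in $G$ is given by
\begin{equation}\label{omega}
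\omega=\sum_{a\in A}e_a\chi_a ,
\end{equation}
and $0\leq\omega\leq N-1$ by Lemma \ref{mult}.

To test divisibility we need similar formulas for the sets $\{m:\omega(m)>j\}$. They involve the greatest common divisors of the subsets of $A$, so the obvious bound for their length is $2^K$. We shall prove that they are much shorter. Let $M:=\lcm(A)$, and let $\Omega$ be the number of prime factors of $M$ counted with multiplicity.

\begin{proposition}\label{level}
There is an integer $k=O\bigl((\log NK)^{11}\bigr)$ such that, for every function $\phi:\Z\to\Q$ with $\phi(0)=0$, the function $\phi\circ\omega$ is a linear combination of at most $(2\Omega+2)^k$ functions $\chi_a$.
\end{proposition}

\subsection{Preliminary results}

For $l\,|\,u$, we call \emph{interval} the set $[l,u]:=\{m:\ l\,|\,m,\ m\,|\,u\}$. We denote by $v_p$ the $p$-adic valuation, and we set
$$
r:=\lfloor\log_2N\rfloor+1,\qquad D:=\lceil\log_2K\rceil+1,\qquad B:=6r^2D^3 .
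$$

The first lemma uses only the fact that $G$ has $N$ terms. It is an analogue, for roots of unity, of the lower bounds for the sparsity of shifted polynomials used by Forbes \cite{F15}.

\begin{lemma}\label{dense}
Let $I$ be an interval and $m\in I$. The minimum of $\omega$ on $I$ is attained at some $m'$ such that $v_p(m')\neq v_p(m)$ for at most $r$ primes $p$.
\end{lemma}

\begin{proof}
Let $j$ be this minimum and $P:=\theta^jG$. If $\zeta$ is a root of unity whose order lies in $I$, then $P(\zeta)\neq0$ if and only if $\omega(\ord\zeta)=j$.

Among the points of $I$ where $\omega=j$, choose $m'$ which differs from $m$ at as few primes as possible. Let $U$ be the set of odd primes at which $m$ and $m'$ differ. It suffices to show that $2^{\#U}\leq N$.

For $p\in U$, choose roots of unity $\xi_p$ and $\eta_p$ of orders $p^{v_p(m)}$ and $p^{v_p(m')}$. Choose $\zeta_0$ of order $\prod_{p\notin U}p^{v_p(m')}$. For $S,S'\subset U$, set
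$$
\zeta_{S,S'}:=\zeta_0\prod_{p\in U}\xi_p\ \prod_{p\in S}\frac{\eta_p}{\xi_p}\ \prod_{p\in U\setminus S'}\frac{\eta_p}{\xi_p}.
$$
For $p\in U$, the $p$-part of $\zeta_{S,S'}$ is $\xi_p$, $\eta_p$ or $\eta_p^2/\xi_p$. As $p$ is odd and the orders of $\xi_p$ and $\eta_p$ are distinct, the order of $\eta_p^2/\xi_p$ is the larger of the two. So the order of $\zeta_{S,S'}$ lies in $I$, and it agrees with $m$ at every prime where $m'$ does.

If $S'=S$, this order is $m'$, and so $P(\zeta_{S,S})\neq0$. If $S'\not\subset S$, it also agrees with $m$ at the primes of $S'\setminus S$. Then $P(\zeta_{S,S'})=0$, by the choice of $m'$. Hence the matrix $(P(\zeta_{S,S'}))_{S,S'}$ is triangular with non-zero diagonal, and its rank is $2^{\#U}$.

On the other hand, $\zeta_{S,S'}$ is the product of a function of $S$ and a function of $S'$. So each term of $P$ contributes a matrix of rank one, and the rank is at most $N$.
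\end{proof}

Let $m\,|\,M$. We say that a divisor $q$ of $m$ is \emph{sensitive for} $m$ if $\omega(m/q)\neq\omega(m)$. In the next proof we combine Lemma \ref{dense} with two arguments from the theory of decision trees: the symmetrization argument of Nisan and Szegedy \cite{NS94}, and the degree reduction of Nisan and Smolensky (see \cite{BdW02}).

\begin{lemma}\label{blocks}
Let $m\,|\,M$, and let $q_1,\ldots,q_b$ be pairwise coprime divisors which are sensitive for $m$. Then $b\leq B$.
\end{lemma}

\begin{proof}
For $J\subset\{1,\ldots,b\}$, we consider the function
$$
g\bigl((t_i)_{i\in J}\bigr):=\omega\Bigl(m\Big/\prod_{i\in J}t_i\Bigr),\qquad t_i\,|\,q_i .
$$
Its domain corresponds to an interval, and this remains true when some of the variables are fixed. We say that a function of the $t_i$ has \emph{degree} at most $D$ if it is a sum of functions each depending on at most $D$ variables.

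\smallskip
\emph{Step 1: there is $J$ with $\#J\geq b/2$ for which $g$ has degree at most $D$.}
For $a\in A$, put $a^*:=m/\gcd(m,a)$. Then $\chi_a(m/\prod t_i)=1$ if and only if $a^*$ divides $\prod t_i$. Let $J_a$ be the set of indices $i$ with $\gcd(a^*,q_i)>1$. The term of \eqref{omega} indexed by $a$ vanishes identically unless $J_a\subset J$, and it depends only on the variables indexed by $J_a$.

Choose $J$ uniformly at random. The probability that $J$ contains some $J_a$ with $\#J_a>D$ is at most $K2^{-D-1}\leq1/4$. The probability that $\#J\geq b/2$ is at least $1/2$. So a suitable $J$ exists, and we fix it.

\smallskip
\emph{Step 2: any function $g'$ obtained from $g$ by fixing variables can be made constant by fixing at most $3r^2D^2$ further variables.}
Let $\sigma:=\max g'-\min g'$, assume $\sigma>0$, and let $z$ be a point where $g'$ is maximal. Call a set of at most $r$ variables \emph{good} if one can lower the value of $g'$ by at least $\sigma/2$ by changing $z$ in these variables only. Let $U_1,\ldots,U_\nu$ be a maximal family of disjoint good sets, and fix one such change for each of them.

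For $\varepsilon\in\{0,1\}^\nu$, we apply to $z$ the changes indexed by the $j$ with $\varepsilon_j=1$. The resulting value of $(g'(z)-g')/\sigma$ is a polynomial of degree at most $D$ in $\varepsilon$. Its average over the vectors $\varepsilon$ of weight $i$ equals $Q(i)$, for a real polynomial $Q$ of degree at most $D$. We have
$$
Q(0)=0,\qquad Q(1)\geq1/2,\qquad 0\leq Q(i)\leq1\quad(i=0,\ldots,\nu).
$$
Let $\tau\geq1/2$ be the maximum of $|Q'|$ on the real segment from $0$ to $\nu$. On this segment, $Q$ takes its values between $-\tau/2$ and $1+\tau/2$. Markov's inequality gives $\tau\leq D^2(1+\tau)/\nu$, and hence $\nu\leq3D^2$.

We now fix the variables of $U_1\cup\cdots\cup U_\nu$ at their values in $z$. There are at most $3rD^2$ of them. Suppose that the minimum of the restricted function were at most $g'(z)-\sigma/2$. By Lemma \ref{dense}, it could be reached from $z$ by changing at most $r$ of the remaining variables. This would give a further good set, contrary to maximality. So the restricted function has oscillation less than $\sigma/2$.

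The oscillation is an integer, and initially it is less than $N<2^r$. Hence it is zero after at most $r$ rounds.

\smallskip
\emph{Step 3.}
By inclusion and exclusion, a function $g'$ as in Step 2 can be written uniquely as $\sum_Ug'_U$, where $g'_U$ depends only on the variables of $U$ and vanishes as soon as one of them equals $1$. The degree of $g'$ is the largest $\#U$ with $g'_U\neq0$.

Assume that this degree is positive, and let $W$ be the set of variables given by Step 2. If $U$ has this largest size and is disjoint from $W$, then fixing the variables of $W$ does not change the component $g'_U$. Since the function becomes constant, $g'_U=0$. Therefore, setting the variables of $W$ equal to $1$ lowers the degree.

Starting from $g$, we thus reach a constant function after setting at most $3r^2D^3$ variables equal to $1$. No variable $t_i$ can remain free, because $\omega(m/q_i)\neq\omega(m)$. Hence $b/2\leq\#J\leq3r^2D^3$.
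\end{proof}

The next lemma and the deduction of Proposition \ref{level} from it follow the method of Knop, Lovett, McGuire and Yuan \cite{KLMY21}. We adapt it from Boolean functions on a cube to integer-valued functions on a set of divisors.

\begin{lemma}\label{weights}
For every $m\,|\,M$ there are weights $w_p\geq0$, indexed by the primes, such that $\sum_pw_p\leq8B^2$ and $\sum_{p|q}w_p\geq1$ for every divisor $q$ sensitive for $m$.
\end{lemma}

\begin{proof}
Let $\rho(m)$ be the largest total weight which can be placed on the divisors sensitive for $m$, with non-negative weights, so that the multiples of each prime carry weight at most $1$. By linear programming duality, it suffices to show that $s:=\max_{m|M}\rho(m)$ is at most $8B^2$. We may assume $s>0$. The definition of $s$ has the following consequence.

\smallskip
$(*)$ If $m\,|\,M$, and if $q$ is a random divisor of $m$ with $\Pr(p\,|\,q)\leq\eta$ for every prime $p$, then $q$ is sensitive for $m$ with probability at most $\eta s$.

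\smallskip
Take $m$ with $\rho(m)=s$. Dividing the optimal weights by $s$, we get a probability distribution on the divisors sensitive for $m$, for which $\Pr(p\,|\,q)\leq1/s$. Let $t:=2B$, draw $q_1,\ldots,q_t$ independently from this distribution, and set
$$
z:=\lcm_{i<j}\gcd(q_i,q_j),\qquad z_i:=\lcm(z,q_i).
$$
Thus $v_p(z)$ is the second largest of the numbers $v_p(q_i)$.

We have $\Pr(p\,|\,z)\leq t^2/(2s^2)$. By $(*)$, the equality $\omega(m/z)=\omega(m)$ fails with probability at most $t^2/(2s)$.

Next we condition on $q_i$. A prime dividing $z_i/q_i$ divides at least two of the $q_j$ with $j\neq i$, which has probability at most $t^2/(2s^2)$. By $(*)$ applied to $m/q_i$, the equality $\omega(m/z_i)=\omega(m/q_i)$ fails with probability at most $t^2/(2s)$.

Since $\omega(m/q_i)\neq\omega(m)$, the divisor $z_i/z$ is sensitive for $m/z$ with probability at least $1-t^2/s$. The numbers $z_i/z$ are pairwise coprime, because $p$ divides $z_i/z$ only if $v_p(q_i)>v_p(q_j)$ for all $j\neq i$. Lemma \ref{blocks} now gives $t(1-t^2/s)\leq B$, that is, $s\leq8B^2$.
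\end{proof}

\begin{proof}[Proof of Proposition \ref{level}]
Let $s:=8B^2$ and $k:=\lfloor s\log K\rfloor+1$, so that $k=O((\log NK)^{11})$. We split $[1,M]$ recursively into intervals on which $\omega$ is constant.

Let $[l,u]\subset[1,M]$. On this interval, $\chi_a$ equals $\chi_{\gcd(a,u)}$ if $l\,|\,a$, and it vanishes otherwise. So we can write there
$$
\omega=\omega(u)+\sum_{q\in\mathcal Q}c_q\,\chi_{u/q},\qquad c_q\neq0,
$$
where $\mathcal Q$ is a set of at most $K$ divisors of $u/l$, all larger than $1$. If $\mathcal Q$ is empty, we stop.

Otherwise, let $q\in\mathcal Q$ be minimal for divisibility. Then $\omega(u/q)=\omega(u)+c_q$, so $q$ is sensitive for $u$. Hence the weights given by Lemma \ref{weights} for $u$ satisfy $\sum_{p|q}w_p\geq1$ for every $q\in\mathcal Q$, minimal or not. Summing over $q$, we find a prime $p$ which divides at least $\#\mathcal Q/s$ elements of $\mathcal Q$. We split $[l,u]$ into
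$$
\bigl[\lcm(l,p^{v_p(u)}),\,u\bigr]\qquad\text{and}\qquad[l,\,u/p].
$$
On the first interval, the terms with $p\,|\,q$ vanish, so $\#\mathcal Q$ is multiplied by at most $1-1/s$. On the second one, $\#\mathcal Q$ does not increase. In both cases $u/l$ is replaced by a proper divisor.

A branch of this recursion therefore has length at most $\Omega$. Since $(1-1/s)^kK<1$, it takes the first interval at most $k$ times. Hence there are at most $(\Omega+1)^k$ final intervals $[l,u]$, and for each of them $l$ has at most $k$ distinct prime factors.

For $p\,|\,l$, let $u_p$ be the largest divisor of $u$ which is not divisible by $p^{v_p(l)}$. The indicator function of $[l,u]$ is $\chi_u\prod_{p|l}(1-\chi_{u_p})$, which is a combination of at most $2^k$ functions $\chi_a$. Finally, $\phi\circ\omega$ is constant on each final interval and vanishes outside $[1,M]$. The proposition follows.
\end{proof}

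\subsection{Proof of Theorem \ref{div}}

Write $F=\sum_if_iX^{\alpha_i}$. The cyclotomic part of $G$ divides $F$ if and only if $\theta^jF(\zeta)=0$ for every root of unity $\zeta$ and every $j<\omega(\ord\zeta)$. For $j\geq0$, we expand
$$
W_j:=\omega(\omega-1)\cdots(\omega-j)=\sum_ac_{j,a}\chi_a .
$$
The function $W_j$ is non-negative, and it is positive exactly where $\omega>j$. So the condition above is equivalent to the vanishing of all the finite sums
$$
S_j:=\sum_{\zeta}W_j(\ord\zeta)\,\bigl|\theta^jF(\zeta)\bigr|^2,\qquad 0\leq j\leq N-2,
$$
where $\zeta$ runs over the roots of unity. Summing over the $a$-th roots of unity for each $a$, we obtain
\begin{equation}\label{Sj}
S_j=\sum_a a\,c_{j,a}\sum_{\alpha_i\equiv\alpha_{i'}\ (\mathrm{mod}\ a)}f_if_{i'}(\alpha_i\alpha_{i'})^j ,
\end{equation}
with the convention $0^0=1$.

\bigskip
\noindent{\large\bf Algorithm 3}

\medskip
\noindent{\bf Input:} Non-zero lacunary polynomials $F,G\in\Z[X]$.\\
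{\bf Output:} ``yes'' if $G$ divides $F$ in $\Z[X]$, and ``no'' otherwise.
\begin{enumerate}
\item Compute $G=cX^\beta\prod_{a\in A}(1-X^a)^{e_a}\prod_iH_i^{m_i}$ by Theorem \ref{main}.
\item Check that $cX^\beta$ divides $F$. Check that each $H_i^{m_i}$ divides $F$, using Theorem \ref{LKK} and Lemma \ref{mult}. If one of these tests fails, return ``no''.
\item For $j=0,\ldots,N-2$ do:
\begin{enumerate}
\item Compute the coefficients $c_{j,a}$ from $W_0=\omega$ and $W_j=W_{j-1}(\omega-j)$, using $\chi_a\chi_b=\chi_{\gcd(a,b)}$. Collect terms and delete the zero coefficients.
\item Compute $S_j$ by \eqref{Sj}. If $S_j\neq0$, return ``no''.
\end{enumerate}
\item Return ``yes''.
\end{enumerate}

The algorithm is correct by the discussion above and Gauss's lemma. Steps 1 and 2 take time $(\ell(F)+T)^{O(1)}$. If $A$ is empty, step 3 is trivial, so we assume that it is not.

We saw in Section \ref{Sec3} that $\prod_iH_i^{m_i}$ has degree $T^{O(1)}$. So Theorem \ref{bound} gives $K\leq\sum|e_a|=T^{O(1)}$. The elements of $A$ are at most $2(\deg G)^2$, and hence $\Omega=T^{O(1)}$ as well.

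Since the $\chi_a$ are linearly independent, step (3.a) produces the unique expansion of $W_j$. By Proposition \ref{level}, it has at most
$$
(2\Omega+2)^k=\exp\bigl(O((\log T)^{12})\bigr)
$$
terms. Its coefficients are bounded by $(N+\sum|e_a|)^N$, so they have polynomial size. This gives the announced running time. The prime factors of $M$ are used only in the analysis: the algorithm does not factor the elements of $A$.

If $\omega$ is bounded by a constant $j_0$, then $W_j=0$ for $j\geq j_0$. Since $W_j$ has at most $(K+1)^{j+1}$ terms, the running time is then polynomial. This proves the first part.

\medskip

For the second part, we compute the factorizations \eqref{output} of $F$ and $G$. The constant, the power of $X$ and the non-cyclotomic factors of $\gcd(F,G)$ are read off directly. Let $\omega_F$ and $\omega_G$ be the functions \eqref{omega} attached to $F$ and $G$, and let $N$ now bound both numbers of terms.

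For $1\leq j<N$, let $\phi_j$ be the polynomial of degree less than $N$ which equals $0$ at $0,\ldots,j-1$ and $1$ at $j,\ldots,N-1$. Then
$$
\min(\omega_F,\omega_G)=\sum_{j=1}^{N-1}\phi_j(\omega_F)\,\phi_j(\omega_G).
$$
We compute the successive powers of $\omega_F$ and $\omega_G$ as in step (3.a), and we deduce the expansion $\sum_ac_a\chi_a$ of the right-hand side. By Proposition \ref{level}, this takes time $\exp(O((\log T')^{12}))$. The $c_a$ are integers, by descending induction on $a$. Up to sign, the cyclotomic part of $\gcd(F,G)$ is $\prod_a(1-X^a)^{c_a}$, and Theorem \ref{div} is proved. \qed

\end{document}
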